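\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{patterns}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}

\title[A short proof of the Erd\H{o}s--Ulam conjectures]{A Short Proof of the
Erd\H{o}s--Ulam Monochromatic Union-Closed Family Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05D10; Secondary 05D05, 05D40}
\keywords{union-closed families, Ramsey theory, products of chains}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bhattacharjee, Mandal and
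Bhattacharya that every colouring of the subsets of an $n$-element set with
a fixed number of colours has a monochromatic union-closed family of
superpolynomial size. The family is read off from two random points in a
product of chains. The constants improve as well: for two colours the
family has at least $n^{\log_2\log_2n-3}$ members.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $2^{[n]}$ be the power set of $[n]=\{1,\dots,n\}$. A family
$\cF\subseteq2^{[n]}$ is \emph{union-closed} if it contains the union of
any two of its members. For $k\ge2$, denote by $F_k(n)$ the largest integer
$N$ such that every colouring of $2^{[n]}$ with $k$ colours has a
union-closed family of at least $N$ sets, all of one colour. We abbreviate
$F_2$ to $F$. Not every colour has to be used, so $1\le F_k(n)\le F(n)$.

The problem of estimating $F(n)$ goes back to Erd\H{o}s and Ulam; see
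\cite[Problem~1183]{Bl26}. The two conjectures are that
\begin{equation}
\label{eq:conj}
F(n)\ge n^{\omega(n)}\ \text{ with }\ \omega(n)\to\infty,
\qquad\text{and that}\qquad F(n)<(1+o(1))^{n}.
\end{equation}
Bhattacharjee, Mandal and Bhattacharya \cite{BMB26} recently established
both. The harder one is the first, which follows from their main theorem,
an explicit lower bound for $F_k(n)$ of every polynomial degree. We prove
that theorem, with a better constant, from two short lemmas.

\subsection{Results}

Our lower bound is the following.

\begin{theorem}
\label{thm:lower}
For all integers $k\ge2$, $t\ge0$ and $n\ge1$,
\[
F_k(n)\ \ge\ \frac{n^{t+1}}{(8k)^{2^{t+1}-1}} .
\]
\end{theorem}

A comparison of constants recovers the main theorem of \cite{BMB26} for all
values of its parameters.

\begin{corollary}[{\cite[Theorem~1.1]{BMB26}}]
\label{cor:BMB}
For $k\ge2$, $t\ge1$ and $n\ge1$ we have $F_k(n)\ge c_{k,t}\,n^{t+1}$,
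where
\[
1/c_{k,t}=k^{2^{t}+1}\,t^{t}\,(4M^{2})^{t+1},\qquad M=t^{2}k^{2^{t}}.
\]
Moreover, $F(n)\ge n^{t}$ if $\log_2n\ge(t+2)^{2}2^{t}$.
\end{corollary}

The matching conjecture from above is settled by the next theorem. We claim
no novelty for it, and include a proof so that all of \eqref{eq:conj} can be
checked in one place.

\begin{theorem}[{\cite[Theorem~1.2]{BMB26}}]
\label{thm:upper}
If $d\ge1$ is an integer and $2^{d}>nd+2$, then
$F(n)\le\sum_{j<d}\binom nj\le d\,n^{d-1}$. For $n\ge2$ the hypothesis
holds with
$d=\lfloor\log_2n\rfloor+\lfloor\log_2\lfloor\log_2n\rfloor\rfloor+3$.
\end{theorem}

\begin{corollary}[The Erd\H{o}s--Ulam conjectures]
\label{cor:conj}
Fix $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For $n\ge2$ we have $F_k(n)\ge n^{\log_2\log_{8k}n-1}$. In
particular, $F(n)\ge n^{\log_2\log_2n-3}$.
\item As $n\to\infty$ we have $F_k(n)\le n^{(1+o(1))\log_2n}$, and hence
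$F_k(n)<(1+o(1))^{n}$.
\end{enumerate}
\end{corollary}

With $\ell=\log_2\log_2n$, the exponent $\ell-3$ in (i) replaces the
exponent $\ell-2\log_2(\ell+2)-1$ of \cite[Corollary~1.3]{BMB26}.

\subsection{The idea of the proof of Theorem~\ref{thm:lower}}

Cut $[n]$ into one long slot and many short ones, and keep only the sets
that meet every slot in an initial segment. These sets form a grid in which
union is the coordinatewise maximum. Call its most frequent colour red.
Choose two random lengths $x_i$ and $y_i$ for each short slot. Starting
from $x$, we allow the coordinates in a set $A$ to be lowered from $x_i$ to
$y_i$ provided that the whole box so spanned is red. The allowed sets $A$
are closed under taking subsets, which makes the resulting family
union-closed. Adding an index to $A$ roughly squares the probability that
$A$ is allowed. So a constant proportion of about $n^{t}$ sets $A$ of size
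$t$ are allowed, and the long slot contributes one more factor of $n$.

\subsection{Related work}

Two of our ingredients come from \cite{BMB26}: gluing monochromatic cubes
that hang from a common chain (Proposition~2.5 there), and looking at random
boxes in a product of chains (Proposition~3.2 there). In that paper they
live in different places. A $t$-dimensional grid and a box-norm inequality
are used to find a shape of cube that is often monochromatic. The shape is
then transferred to a separate chain of blocks, by permuting the ground set
at random, randomising the block sizes and tuning $t+1$ of them at a time.
What is new here is that in a grid with many coordinates, a single pair of
random points spans all the required boxes at once, and these boxes already
fit together. Shapes, permutations, the supersaturation statement and the
transfer are therefore not needed. The better constant comes from using
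slots of several sizes.

The count of pairs in Lemma~\ref{lem:square} is the classical one of
K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}, iterated as in Erd\H{o}s's box
theorem \cite{Er64}. Arguments of this type were used to find a single cube
in a dense family of sets by Gunderson, R\"odl and Sidorenko \cite{GRS99}
and by Johnston, Lu and Milans \cite{JLM15}. For Theorem~\ref{thm:upper} we
follow \cite{BMB26}, except that the standard count of closed sets by
minimal generators (compare \cite{AC17}) takes the place of the
Sauer--Shelah lemma. No outside result is used in any proof below.

\subsection{Organisation}

The family is constructed in Section~\ref{sec:grid}, and the one estimate
it requires is in Section~\ref{sec:square}. In Section~\ref{sec:lower} we
choose the slots and obtain Theorem~\ref{thm:lower} and
Corollary~\ref{cor:BMB}. Section~\ref{sec:upper} contains the proofs of
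Theorem~\ref{thm:upper} and Corollary~\ref{cor:conj}, and
Section~\ref{sec:questions} ends with a question.

\section{Slots and good pairs}
\label{sec:grid}

Fix a $k$-colouring of $2^{[n]}$ and a partition of $[n]$ into nonempty
\emph{slots} $Z_0,Z_1,\dots,Z_m$. Put $L_i=|Z_i|$ and
$G=[L_1]\times\dots\times[L_m]$. For $z\in[L_0]$ and $x\in G$, let $S(z,x)$
consist of the $z$ smallest elements of $Z_0$ and the $x_i$ smallest
elements of $Z_i$ for each $i\in[m]$. The map $S$ is injective and takes
coordinatewise maxima to unions. Some colour, which we call \emph{red},
appears on at least a proportion $1/k$ of the sets $S(z,x)$.

\begin{definition}
\label{def:good}
Let $x,y\in G$. For $A\subseteq[m]$, let $x^{A}\in G$ be obtained from $x$
by replacing $x_i$ with $y_i$ for every $i\in A$ (Figure~\ref{fig:slots}).
A pair $(z,A)$ with $z\in[L_0]$ and $A\subseteq[m]$ is \emph{good} if
\[
y_i<x_i\ \text{ for all }i\in A
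\qquad\text{and}\qquad
S(z,x^{B})\text{ is red for all }B\subseteq A .
\]
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.45cm]
  \foreach \col/\len/\hi/\lo in
      {0/7/5/5,1/4/3/3,2/4/4/2,3/4/2/2,4/6/6/2,5/6/5/5} {
    \fill[pattern=north east lines, pattern color=black!60]
      (2*\col,\lo) rectangle (2*\col+1,\hi);
    \fill[teal!35] (2*\col,0) rectangle (2*\col+1,\lo);
    \foreach \row in {1,...,\len} {
      \draw[gray] (2*\col,\row-1) rectangle (2*\col+1,\row);
    }
    \node[below, font=\small] at (2*\col+0.5,0) {$Z_{\col}$};
  }
\end{tikzpicture}
\caption{The filled cells form $S(z,x^{A})$ for $z=5$, $x=(3,4,2,6,5)$,
$A=\{2,4\}$ and $y_2=y_4=2$. The pair $(z,A)$ is good if this set is red
and stays red when either or both of the hatched pieces are added.}
\label{fig:slots}
\end{figure}

\begin{lemma}[Gluing]
\label{lem:glue}
For any $x,y\in G$, the sets $S(z,x^{A})$ given by the good pairs $(z,A)$
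are distinct and form a red union-closed family.
\end{lemma}

\begin{proof}
The sets are red by definition. They are distinct because $S$ is injective
and, for a good pair, $A$ is the set of coordinates where $x^{A}$ differs
from $x$. Let $(z,A)$ and $(z',A')$ be good, with $z\le z'$. Since
$y_i<x_i$ on $A\cup A'$, the coordinatewise maximum of $x^{A}$ and $x^{A'}$
is $x^{A\cap A'}$. Therefore
\[
S(z,x^{A})\cup S(z',x^{A'})=S(z',x^{A\cap A'}),
\]
and $(z',A\cap A')$ is good because $(z',A')$ is.
\end{proof}

\section{A squaring inequality}
\label{sec:square}

Now choose $x,y\in G$ and $z\in[L_0]$ uniformly and independently, and let
$p(A)$ be the probability that $(z,A)$ is good. The choice of red gives
$p(\emptyset)\ge1/k$. For random $x$ and $y$ the expected number of good
pairs is $L_0\sum_Ap(A)$. So, by Lemma~\ref{lem:glue}, there is a red
union-closed family $\cF$ with
\begin{equation}
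\label{eq:mean}
|\cF|\ \ge\ L_0\sum_{A\subseteq[m]}p(A).
\end{equation}

\begin{lemma}[Squaring]
\label{lem:square}
If $i\in[m]\setminus A$ and $L_i\,p(A)\ge2$, then
$p(A\cup\{i\})\ge p(A)^{2}/4$.
\end{lemma}

\begin{proof}
Reveal $z$ and all coordinates of $x$ and $y$ except $x_i$ and $y_i$.
Whether $(z,A)$ is good does not depend on $y_i$. Let $V\subseteq[L_i]$ be
the set of values of $x_i$ that make it good, so that
$\Ex|V|=L_i\,p(A)$. For $B\subseteq A$, the point $x^{B\cup\{i\}}$ is
$x^{B}$ with $y_i$ in place of $x_i$. Hence $(z,A\cup\{i\})$ is good
exactly when $x_i,y_i\in V$ and $y_i<x_i$. Using
$\Ex|V|^{2}\ge(\Ex|V|)^{2}$, we get
\[
p(A\cup\{i\})=\frac1{L_i^{2}}\,\Ex\binom{|V|}{2}
\ \ge\ \frac{p(A)}2\Bigl(p(A)-\frac1{L_i}\Bigr)\ \ge\ \frac{p(A)^{2}}4 .
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

It remains to choose slots just long enough for Lemma~\ref{lem:square} to
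apply $t$ times in succession.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $q_j=(4k)^{2^{j}}$ and $K_j=(8k)^{2^{j}}$. The bound to be proved is
$\prod_{j=0}^{t}(n/K_j)$. It is trivial if $n<K_0$. Otherwise, deleting the
factors smaller than $1$ lowers $t$ and only increases the product, so we
may assume that $n\ge K_t$.

For each $0\le j<t$ take $\lceil n/K_j\rceil\le2n/K_j$ slots of size
$q_j/2$, and say that they have \emph{type} $j$. These slots occupy at most
$nq_j/K_j=n2^{-2^{j}}\le n2^{-j-1}$ elements. There is thus room for all
$t$ types, with at least $n/2^{t}$ elements left over. The leftover
elements form $Z_0$.

Pick one slot of each type, say $Z_{i_j}$ of type $j$, and let
$A_j=\{i_0,\dots,i_{j-1}\}$. We claim that
\[
p(A_j)\ \ge\ 4/q_j\qquad(0\le j\le t).
\]
For $j=0$ this says $p(\emptyset)\ge1/k$. If it holds for some $j<t$, then
$L_{i_j}\,p(A_j)\ge2$, and Lemma~\ref{lem:square} gives
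$p(A_{j+1})\ge4/q_j^{2}=4/q_{j+1}$.

There are at least $\prod_{j<t}(n/K_j)$ choices for the set $A_t$. Since
$2^{t}q_t\le K_t$, the family in \eqref{eq:mean} satisfies
\[
|\cF|\ \ge\ \frac n{2^{t}}\cdot\frac4{q_t}\cdot\prod_{j<t}\frac n{K_j}
\ \ge\ \prod_{j=0}^{t}\frac n{K_j}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BMB}]
We have $1/c_{k,t}\ge16\,k^{(2t+3)2^{t}+1}$, and it suffices to check that
this is at least $(8k)^{2^{t+1}-1}$. For $t=1$ the inequality is
$16k^{11}\ge2^{9}k^{3}$, which holds as $k\ge2$. For $t\ge2$ it follows
from $8k\le k^{4}$ and $8\cdot2^{t}-4\le(2t+3)2^{t}+1$; the latter reads
$28\le29$ for $t=2$ and is clear for $t\ge3$.

For $k=2$, Theorem~\ref{thm:lower} gives $F(n)\ge n^{t+1}/2^{2^{t+3}}$.
Hence $F(n)\ge n^{t}$ as soon as $\log_2n\ge8\cdot2^{t}$, and
$8<(t+2)^{2}$.
\end{proof}

\section{The upper bound and the conjectures}
\label{sec:upper}

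As in \cite{BMB26}, call a list of sets \emph{independent} if each of them
has an element lying in none of the others.

\begin{lemma}
\label{lem:indep}
A family $\cF\subseteq2^{[n]}$ with more than $\sum_{j<d}\binom nj$ members
contains an independent list of $d$ sets.
\end{lemma}

\begin{proof}
For $A\in\cF$, choose a minimal set $X_A\subseteq[n]\setminus A$ that meets
every member of $\cF$ not contained in $A$. Then $A$ is the union of the
members of $\cF$ disjoint from $X_A$, so the sets $X_A$ are distinct, and
one of them has at least $d$ elements. By minimality, each of its elements
$v$ has a member $S_v\in\cF$ with $S_v\cap X_A=\{v\}$. Any $d$ of the sets
$S_v$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Give each subset of $[n]$ one of two colours, uniformly and independently.
The $2^{d}-1$ unions of nonempty sublists of an independent list of $d$
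sets are distinct, so they share a colour with probability $2^{2-2^{d}}$.
There are at most $2^{nd}$ lists and $nd+2-2^{d}<0$, so in some colouring
this happens for no independent list. In that colouring a monochromatic
union-closed family contains no independent list of $d$ sets, and
Lemma~\ref{lem:indep} bounds its size.

For the last statement write $d=a+b+3$ with $a=\lfloor\log_2n\rfloor\ge1$
and $b=\lfloor\log_2a\rfloor\le a-1$. Then $4\le d\le2(a+1)$, and
\[
2^{d}=2\cdot2^{a+1}\cdot2^{b+1}\ \ge\ 2(n+1)(a+1)\ \ge\ (n+1)d\ >\ nd+2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
(i) Put $\lambda=\log_2\log_{8k}n$. We may assume $\lambda>1$, as the bound
is trivial otherwise. Take $t+1=\lceil\lambda\rceil=\lambda+u$, where
$0\le u<1$. By convexity $2^{u}\le1+u$, so
$(8k)^{2^{t+1}}=n^{2^{u}}\le n^{1+u}$, and Theorem~\ref{thm:lower} gives
$F_k(n)\ge n^{\lambda-1}$. For $k=2$ we have $\lambda=\log_2\log_2n-2$.

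(ii) The explicit $d$ in Theorem~\ref{thm:upper} is $(1+o(1))\log_2n$. For
large $n$ we get $F_k(n)\le F(n)\le d\,n^{d-1}<n^{d}$, and $n^{d/n}\to1$.
\end{proof}

\section{Questions}
\label{sec:questions}

The order of $\log F(n)/\log n$, asked for in \cite[Question~9.1]{BMB26},
is not determined by our argument. The lower bound $\log_2\log_2n-3$ is
within an additive constant of the exponent that
\cite[Proposition~5.2]{BMB26} yields for a random colouring, which suggests
a sharper form of that question.

\begin{question}
Is there a constant $C$ such that $F(n)\le n^{\log_2\log_2n+C}$ for all
$n\ge2$?
\end{question}

\end{document}
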